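\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\X{\mathfrak{X}}
\def\I{\mathfrak{I}}
\def\Bc{\mathcal{B}}
\def\Cc{\mathcal{C}}
\def\Dc{\mathcal{D}}
\def\Fc{\mathcal{F}}
\def\Kc{\mathcal{K}}
\def\Mc{\mathcal{M}}
\def\Uc{\mathcal{U}}
\def\Wc{\mathcal{W}}
\def\eps{\varepsilon}
\def\cto{\xrightarrow{\,c\,}}
\allowdisplaybreaks

\begin{document}

\title{Ergodic Limits for Infinite Dimensional Control Problems\\
with Degenerate Noise and Partially Dissipative Drift}
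\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider controlled stochastic evolution equations in a Hilbert space with
degenerate additive noise. The drift is dissipative at infinity, but it has to
be contracting only in the directions that the noise does not reach. We prove
that the whole family $v^\beta-\lambda/\beta$ of renormalized discounted value
functions converges as $\beta\to0$, and we identify the limit. The limit gives a
maximal solution of the constrained ergodic BSDE. For the finite horizon problem
we prove that $v^T-\lambda T$ is asymptotically almost periodic in $T$. It
converges if the control acts in the closure of the range of the noise, and it
may fail to converge otherwise. The ergodic control problem always has value
$\lambda$ and an optimal control.
\end{abstract}

\section{Introduction}

This paper concerns the ergodic limits, for vanishing discount and for large
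horizon, of optimal control problems in a separable Hilbert space $H$. Our
starting point is the work of Cosso, Guatteri and Tessitore \cite{CGT}. They
allow the noise to be degenerate and do not impose the \emph{structure
condition}, which requires the control to act in the range of the noise. In
exchange they assume that the drift is strongly dissipative. We weaken this
assumption and determine the next term in both of their asymptotic expansions.

The earlier literature follows two main lines. In the first, trajectories with
different initial points approach each other. This is the case in
\cite{FHT,CGT}, in \cite{CFP} for finite dimensional controlled diffusions, in
\cite{GT} for multiplicative noise, and in \cite{LLT} for path-dependent
equations. In the second, the drift is only weakly dissipative and the noise is
non-degenerate: see \cite{DHT,HMR} in infinite dimensions and \cite{Con,MZ} in
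finite dimensions. In this second framework Hu, Madec and Richou \cite{HMR}
prove that $v^T-\lambda T$ converges exponentially fast, for invertible noise
and under the structure condition. Neither line covers, for instance, a bistable
stochastic heat equation forced on finitely many modes or on part of the domain.

We now describe the results. The state equation and the value functions are
\begin{gather}
dX_t=AX_t\,dt+F(X_t,u_t)\,dt+G\,dW_t,\qquad X_0=x,\label{state}\\
v^\beta(x)=\inf_u\E\int_0^\infty e^{-\beta t}\ell(X_t,u_t)\,dt,\qquad
v^T(x)=\inf_u\E\Big[\int_0^T\ell(X_t,u_t)\,dt+\phi(X_T)\Big].\notag
\end{gather}
It is proved in \cite[Lemma 5.1, Theorems 5.1, 5.2 and 6.1]{CGT} that
$v^\beta-v^\beta(0)$ converges \emph{along a subsequence}, that the limit gives
a maximal solution of a constrained ergodic backward stochastic differential
equation (BSDE), and that $v^T-\lambda T$ is \emph{bounded} in $T$ for a suitable
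constant $\lambda$. We replace strong dissipativity by dissipativity at infinity
together with the condition
\begin{equation}\label{partial}
\langle Az+F(x+z,a)-F(x,a),z\rangle\le-2\mu|z|^2+k|G^*z|^2 ,
\end{equation}
where $\mu>0$ and $k\ge0$ is arbitrary. The hypotheses of \cite{CGT} imply
\eqref{partial} with $k=0$. At the other extreme, \eqref{partial} is automatic
if $A$ is self-adjoint and $G$ has dense range. We obtain the following.
\begin{enumerate}
\item The \emph{whole family} $v^\beta-\lambda/\beta$ converges, uniformly on
bounded sets, to a function $\hat v$ given by a selection formula
(Theorem \ref{T:discount}).
\item The pair $(\hat v,\lambda)$ gives a maximal solution of the constrained
ergodic BSDE (Theorem \ref{T:BSDE}).
\item One has $v^T=\lambda T+p(T)+o(1)$ with $p$ almost periodic
(Theorem \ref{T:ap}). The function $p$ need not be periodic, even under the
hypotheses of \cite{CGT} (Example \ref{E:quasi}).
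\item If $F(x,a)-F(x,a')$ always lies in the \emph{closure} of the range of $G$,
then $v^T-\lambda T\to\hat v+c_\phi$ for a constant $c_\phi$
(Theorem \ref{T:conv}). This covers every $G$ with dense range, however
smoothing it is.
\item The ergodic control problem has value $\lambda$, and the value is attained
(Proposition \ref{P:erg}). In \cite[Proposition 6.1]{CGT} this is proved assuming
the existence of a control with a martingale optimality property.
\end{enumerate}
To our knowledge, items 1, 3, 4 and 5 are new also under the hypotheses of
\cite{CGT}. As in that paper, the noise is additive and uncontrolled. We obtain
no rate of convergence, so item 4 does not contain the rate proved in \cite{HMR}.

The main estimate is a regularity bound for the value functions which is uniform
in the discount and in the horizon. It uses a coupling in which a feedback is
absorbed into the noise by Girsanov's theorem. This device comes from the
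ergodic theory of uncontrolled equations \cite{Hai,HMS,BKS}, and we combine it
with the proof of Harris' theorem in \cite{HM}. Two copies of the system driven
by the same control are also coupled in \cite{Con}, there by reflection. We
apply the argument directly to the nonlinear Bellman semigroup, so no regularity
of optimal controls is needed. The selection argument in item 1 is that of
Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}. It was extended to
degenerate second order equations on the torus in \cite{MT,IMT}, and to first
order equations on $\R^d$ in \cite{IS}. We replace Mather measures by
supergradients of the ergodic constant, which requires neither test functions
nor compactness of the set of actions. Item 3 follows the classical approach to
contraction semigroups with compact orbits \cite{DS}. Item 4 rests on a
probabilistic substitute for the strong maximum principle, as used in \cite{BS};
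see \cite{LN} for degenerate equations on the torus.

Section \ref{S:setting} contains the assumptions and the dynamic programming
principle. The uniform estimates are proved in Section \ref{S:estimates}.
Section \ref{S:discount} treats the vanishing discount limit and the ergodic
BSDE. Section \ref{S:horizon} treats the large horizon limit and the ergodic
control problem, and ends with examples.

\section{Discounted and finite horizon control problems}\label{S:setting}

\subsection{Notation}

The spaces $\Xi$, $H$, $U$ are real separable Hilbert spaces. We write $|\cdot|$
for their norms and for operator norms, $|\cdot|_{L_2}$ for the Hilbert--Schmidt
norm, and $\|\cdot\|_2$ for the norm of $L^2(\Omega)$. The letter $C$ denotes
constants that may change from line to line.

Let $\Cc$ be the space of continuous $f\colon H\to\R$ with
$\sup_x|f(x)|/(1+|x|)<\infty$. A subset of $\Cc$ is \emph{bounded} if this
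supremum is bounded on it. We write $f_n\cto f$ if $(f_n)$ is bounded in $\Cc$
and converges to $f$ uniformly on compact sets. Two standard facts will be used.
\begin{itemize}
\item In a bounded family which is equicontinuous at each point, every sequence
has a $c$-convergent subsequence, and pointwise convergence implies
$c$-convergence (Arzel\`a--Ascoli).
\item Every $f\in\Cc$ is the $c$-limit of the Lipschitz functions
$x\mapsto\inf_y\{f(y)+n|x-y|\}$, $n$ large (Dini).
\end{itemize}
Finally, $\Bc$ is the Banach space of continuous functions for which
\[
\|f\|:=\sup_{x\in H}\frac{|f(x)|}{1+|x|^2}<\infty .
\]
Convergence in $\Bc$ implies uniform convergence on bounded sets.

\subsection{Formulation of the problems}

A \emph{setting} is a filtered probability space $(\Omega,\Fc,(\Fc_t),\P)$
satisfying the usual conditions, together with a cylindrical $(\Fc_t)$-Wiener
process $W$ on $\Xi$. The filtration may be the natural one of $W$, as in
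\cite{CGT}, or a larger one. The set $\Uc$ of controls consists of all
progressively measurable $U$-valued processes. The following assumptions are in
force throughout the paper.

\begin{itemize}
\item[\bf(A.1)] $A$ generates a strongly continuous semigroup of contractions on
$H$, and $e^{tA}$ is compact for $t>0$.
\item[\bf(A.2)] $G\colon\Xi\to H$ is linear and bounded, and
$|e^{sA}G|_{L_2}\le M_As^{-\gamma}$ for $s\in(0,1)$, with $\gamma\in[0,1/2)$.
\item[\bf(A.3)] $F\colon H\times U\to H$ is continuous, $\sup_a|F(0,a)|<\infty$,
and $F(\cdot,a)$ is $L_F$-Lipschitz for all $a$.
\item[\bf(A.4)] There are $c_0\ge0$ and $\mu>0$ such that
$\langle Ax+F(x,a),x\rangle\le c_0-2\mu|x|^2$ for $x\in\Dc(A)$, $a\in U$.
\item[\bf(A.5)] There is $k\ge0$ such that \eqref{partial} holds for $x\in H$,
$z\in\Dc(A)$, $a\in U$.
\item[\bf(A.6)] $\ell\colon H\times U\to\R$ is continuous, $|\ell|\le M_\ell$,
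and $\ell(\cdot,a)$ is $L_\ell$-Lipschitz for all $a$.
\end{itemize}
Using the same $\mu$ in (A.4) and (A.5) is no restriction. Replacing $(A,F)$ by
$(A-I,F+I)$, we may and do assume in the proofs that $|e^{tA}|\le e^{-t}$.

\begin{Remark}
In \cite{CGT} the operator $A$ is dissipative and generates an analytic
semigroup, the domain of one of its fractional powers is compactly embedded in
$H$, and $F$ is strongly dissipative. The conditions on $A$ imply (A.1). The
condition on $F$ implies (A.4), and (A.5) with $k=0$. Hence our results apply to
every problem considered there.
\end{Remark}

\begin{Remark}\label{R:spectral}
Let $A$ be self-adjoint, and suppose
$\langle F(x+z,a)-F(x,a),z\rangle\le L|z|^2$. Put
\[
\Lambda_G:=\inf\big\{|(-A)^{1/2}z|^2:\ z\in\Dc((-A)^{1/2}),\ G^*z=0,\ |z|=1\big\},
\qquad\inf\emptyset=+\infty .
\]
Then (A.5) holds if $L<\Lambda_G$. Indeed, take $\mu>0$ with $L+2\mu<\Lambda_G$.
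If \eqref{partial} failed for every integer $k$, there would be unit vectors
$z_k$ with $|(-A)^{1/2}z_k|^2+k|G^*z_k|^2<L+2\mu$. By (A.1) a subsequence
converges strongly in $H$ and weakly in $\Dc((-A)^{1/2})$. Its limit is a unit
vector of $\ker G^*$ with $|(-A)^{1/2}z|^2\le L+2\mu$, a contradiction. If $G$
has dense range, then $\Lambda_G=+\infty$.
\end{Remark}

\paragraph{State process.}
We start with a deterministic estimate.

\begin{Lemma}\label{L:energy}
Let $u$ be a measurable path in $U$, $\xi$ a continuous path in $H$, and $g$ a
locally bounded measurable path in $H$. If $y$ is a mild solution of
$y'=Ay+F(y,u)+g$, then
\begin{equation}\label{energy}
|y_t|^2\le e^{-2\mu t}|y_0|^2+\int_0^te^{-2\mu(t-s)}
\Big(2c_0+\frac{|g_s|^2}{2\mu}\Big)ds .
\end{equation}
The same bound holds with $c_0=0$ if $y$ is a mild solution of
\begin{equation}\label{feedback}
y'=Ay+F(\xi+y,u)-F(\xi,u)-kGG^*y+g .
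\end{equation}
\end{Lemma}

\begin{proof}
Write either equation as $y'=Ay+b$. The path $y^n=n(n-A)^{-1}y$ takes values in
$\Dc(A)$, is absolutely continuous, and solves $(y^n)'=Ay^n+n(n-A)^{-1}b$.
Differentiate $e^{2\mu t}|y^n_t|^2$, bound $\langle Ay^n,y^n\rangle$ by (A.4) or
(A.5), integrate, and let $n\to\infty$. This gives
\[
e^{2\mu t}|y_t|^2\le|y_0|^2+\int_0^te^{2\mu s}
\big(2c_0-2\mu|y_s|^2+2\langle g_s,y_s\rangle\big)ds ,
\]
with $c_0=0$ in the second case. Young's inequality concludes the proof.
\end{proof}

By (A.1)--(A.3) and standard results \cite{DZ}, equation \eqref{state} has a
unique continuous mild solution $X^{x,u}$. It satisfies
$\E\sup_{t\le T}|X^{x,u}_t|^2\le C_T(1+|x|^2)$ and
\begin{equation}\label{gronwall}
|X^{x,u}_t-X^{y,u}_t|\le e^{L_Ft}|x-y| .
\end{equation}

\begin{Proposition}\label{P:state}
The following hold uniformly over settings and controls.
\begin{itemize}
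\item[\rm(i)] There is $\kappa\ge1$ such that
$\|X_t^{x,u}\|_2\le e^{-\mu t}|x|+\kappa$ for all $t\ge0$, $x\in H$.
\item[\rm(ii)] For $r,\tau>0$, the laws of $X^{x,u}_t$ with $|x|\le r$,
$t\ge\tau$ form a tight family. Moreover $\|X_h^{x,u}-x\|_2\to0$ as $h\to0$, for
each $x$.
\item[\rm(iii)] If $f_n\cto f$ and $\tau>0$, then
$\sup_{t\ge\tau}\sup_{x,u}\E|(f_n-f)(X^{x,u}_t)|/(1+|x|^2)\to0$.
\end{itemize}
\end{Proposition}

\begin{proof}
(i) The process $W^A_t=\int_0^te^{(t-s)A}G\,dW_s$ is bounded in $L^2(\Omega)$,
by (A.2) and $|e^{tA}|\le e^{-t}$. The path $y=X^{x,u}-W^A$ solves
$y'=Ay+F(y,u)+g$ with $|g|\le L_F|W^A|$. Take expectations in \eqref{energy}.

(ii) By (i), (A.2) and (A.3), for $|x|\le r$ and $0<h\le t$, $h<1$,
\[
\|X^{x,u}_t-e^{hA}X^{x,u}_{t-h}\|_2\le C_r\,h^{1/2-\gamma}.
\]
Taking $t=h$ gives the second claim. Since $e^{hA}$ is compact and
$X^{x,u}_{t-h}$ is bounded in $L^2$, we also obtain the following: for all
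$\delta,\eta>0$ there is a compact set whose closed $\delta$-neighborhood has
mass at least $1-\eta$ under each law of the family. Intersect such
neighborhoods for $\delta=1/n$ and $\eta=\eta_02^{-n}$, $n\ge1$. The result is
a compact set of mass at least $1-\eta_0$.

(iii) By (i), the ratio is at most $C(1+|x|)/(1+|x|^2)$, which is small for
large $|x|$. For $|x|\le r$, choose by (ii) a compact set $K$ of mass at least
$1-\eta$. The expectation is then at most $\sup_K|f_n-f|+C_r\sqrt\eta$.
\end{proof}

\paragraph{Finite horizon problem.}
For $\beta,t\ge0$ and $f\in\Cc$ set
\[
J^{\beta,t}(x,u;f):=\E\Big[\int_0^te^{-\beta r}\ell(X^{x,u}_r,u_r)\,dr
+e^{-\beta t}f(X^{x,u}_t)\Big],\qquad
S^\beta_tf(x):=\inf_{u\in\Uc}J^{\beta,t}(x,u;f).
\]
We write $S_t=S^0_t$. Thus $v^T=S_T\phi$, where the terminal cost $\phi\in\Cc$ is
arbitrary. Directly from the definition,
\begin{equation}\label{compare}
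S^\beta_tf(x)-S^\beta_tg(x)\le e^{-\beta t}\sup_{u\in\Uc}\E(f-g)(X^{x,u}_t).
\end{equation}
Proposition \ref{P:state}(iii) therefore gives
\begin{equation}\label{equicont}
f_n\cto f\quad\Longrightarrow\quad
\sup_{\beta\ge0,\ t\ge\tau}\|S^\beta_tf_n-S^\beta_tf\|\to0\qquad\text{for every }\tau>0 .
\end{equation}
We need the dynamic programming principle in an arbitrary setting. We include
its classical proof by piecewise constant controls (see e.g.\ \cite{Nis}). Put
\[
Q^\beta_hf(x):=\inf_{a\in U}J^{\beta,h}(x,a;f),\qquad
S^{\beta,n}_t:=\big(Q^\beta_{t/2^n}\big)^{2^n}.
\]

\begin{Proposition}\label{P:dpp}
Let $\beta,s\ge0$, $t>0$ and $f\in\Cc$.
\begin{itemize}
\item[\rm(i)] $S^{\beta,n}_tf\downarrow S^\beta_tf$ pointwise. These functions
belong to $\Cc$ and do not depend on the setting.
\item[\rm(ii)] For $u\in\Uc$ and $X=X^{x,u}$,
\begin{equation}\label{submart}
S^\beta_tf(X_s)\le\E\Big[\int_0^te^{-\beta r}\ell(X_{s+r},u_{s+r})\,dr
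+e^{-\beta t}f(X_{s+t})\,\Big|\,\Fc_s\Big].
\end{equation}
Given $\eta>0$, one can modify $u$ after time $s$ so that the expectations of
the two sides differ by at most $\eta$.
\item[\rm(iii)] $S^\beta_{s+t}=S^\beta_sS^\beta_t$.
\end{itemize}
\end{Proposition}

\begin{proof}
If $f$ is Lipschitz, then by \eqref{gronwall} $J^{\beta,t}(\cdot,u;f)$ is
Lipschitz uniformly in $u$. For general $f\in\Cc$, Lipschitz approximation and
Proposition \ref{P:state}(iii) show that these functions are equicontinuous at
each point. Hence $Q^\beta_h$ and $S^\beta_t$ map $\Cc$ into $\Cc$.

Next, let $u^n\to u$ in $\P\otimes dr$-measure on $\Omega\times[0,T]$. Gronwall's
lemma gives
\[
\sup_{r\le T}|X^{x,u^n}_r-X^{x,u}_r|\le
e^{L_FT}\int_0^T|F(X_r^{x,u},u^n_r)-F(X^{x,u}_r,u_r)|\,dr ,
\]
and the right side tends to $0$ in $L^2(\Omega)$ by dominated convergence. So the
running and terminal costs converge in $L^1(\Omega)$. In particular
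$J^{\beta,h}(x,a;f)$ is continuous in $(x,a)$.

Divide $[s,s+t)$ into $2^n$ equal intervals $[r,r+h)$. Call a control
\emph{$n$-simple} if on each of them it equals an $\Fc_r$-measurable random
variable. On such an interval the state is a measurable function of $(X_r,u_r)$
and of the stochastic convolution started at $r$, which is independent of
$\Fc_r$. By backward induction, the right side of \eqref{submart} is at least
$S^{\beta,n}_tf(X_s)$ for every $n$-simple control. Conversely, at each step
select the first element of a fixed dense sequence in $U$ which is almost
optimal in the definition of $Q^\beta_h$. This is a Borel selection. It produces
an $n$-simple control for which the right side is at most
$S^{\beta,n}_tf(X_s)+\eta/2$.

For $s=0$ this shows that $S^{\beta,n}_tf(x)$ is the infimum of the cost over
$n$-simple controls. Every control is a limit in measure of $n$-simple ones, so
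(i) follows; note that $Q^\beta_h$ depends only on the law of $W$. The same
approximation on $[s,s+t)$ gives \eqref{submart}. For the second part of (ii),
choose $n$ with $\E(S^{\beta,n}_tf-S^\beta_tf)(X_s)\le\eta/2$ and use the control
constructed above. Finally, (iii) follows from the two parts of (ii).
\end{proof}

\paragraph{Infinite horizon problem.}
For $\beta>0$ let $J^\beta(x,u):=\E\int_0^\infty e^{-\beta t}\ell(X^{x,u}_t,u_t)\,dt$,
so that $v^\beta=\inf_uJ^\beta(\cdot,u)$. We have $|v^\beta|\le M_\ell/\beta$ and
$|v^\beta-S^\beta_t0|\le M_\ell e^{-\beta t}/\beta$. Therefore $v^\beta$ is
continuous, does not depend on the setting, and satisfies
\begin{equation}\label{dppdisc}
S^\beta_tv^\beta=v^\beta,\qquad t\ge0 .
\end{equation}

\section{Uniform estimates on the value functions}\label{S:estimates}

When $k>0$, two trajectories with the same control and the same noise need not
approach each other. They do so after an equivalent change of probability, whose
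cost is bounded independently of the horizon. Put $\kappa_1:=k^2|G|^2/(2\mu)$.

\begin{Lemma}\label{L:coupling}
Let $x,y\in H$, $d=|x-y|$, $u\in\Uc$, $T>0$ and $X=X^{x,u}$. There are a process
$Y$ and a probability density $\rho>0$ with the following properties. Under
$\rho\P$, and for a suitable Wiener process, $Y$ is the state process with
initial point $y$ and control $u$. Moreover
\[
|Y_t-X_t|\le e^{-\mu t}d\quad(t\le T),\qquad
\E(\rho-1)^2\le e^{\kappa_1d^2}-1,\qquad
\E(\rho\wedge1)\ge\tfrac12e^{-\kappa_1d^2/2}.
\]
\end{Lemma}

\begin{proof}
Let $\Delta$ solve \eqref{feedback} pathwise, with $\xi=X$, $g=0$ and
$\Delta_0=y-x$. Then $\Delta$ is adapted, and $|\Delta_t|\le e^{-\mu t}d$ by
Lemma \ref{L:energy}. The process $\psi=kG^*\Delta\,1_{[0,T]}$ thus satisfies
$\int_0^T|\psi_t|^2dt\le\kappa_1d^2$. Set
\[
\rho=\exp\Big(\int_0^T\langle\psi_t,dW_t\rangle-\frac12\int_0^T|\psi_t|^2dt\Big),
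\qquad\tilde W=W-\int_0^\cdot\psi_t\,dt .
\]
By Girsanov's theorem $\tilde W$ is an $(\Fc_t)$-Wiener process under $\rho\P$.
On $[0,T]$ the process $Y=X+\Delta$ solves \eqref{state} with noise $\tilde W$
and initial point $y$. We have $\E\rho^2\le e^{\kappa_1d^2}$, and
$\E\sqrt\rho\ge\exp(\frac12\E\log\rho)\ge e^{-\kappa_1d^2/4}$. The last bound of
the lemma follows from
$(\E\sqrt\rho)^2\le\E(\rho\wedge1)\,\E(\rho\vee1)\le2\,\E(\rho\wedge1)$.
\end{proof}

Fix the constants
\[
r_0:=8\kappa,\qquad\alpha:=\tfrac12e^{-\kappa_1r_0^2/2},\qquad\eps:=\frac{\alpha}{2\kappa},
\]
and consider the seminorms
\[
[f]_0:=\sup_{x,y}\frac{|f(x)-f(y)|}{2+\eps|x|+\eps|y|},\qquad
[f]_1:=\sup_{0<|x-y|\le1}\frac{|f(x)-f(y)|}{(1+|x|)\,|x-y|}.
\]

\begin{Proposition}\label{P:uniform}
We have $\sup_{\beta>0}([v^\beta]_0+[v^\beta]_1)<\infty$. If $\phi$ is Lipschitz,
then $\sup_{t\ge0}([S_t\phi]_0+[S_t\phi]_1)<\infty$. Moreover each $v^\beta$ is
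globally Lipschitz, with a constant that may depend on $\beta$.
\end{Proposition}

\begin{proof}
Let $\beta\ge0$, let $T$ satisfy $r_0e^{-\mu T}\le1$, and let $f\in\Cc$ have
$[f]_1<\infty$. In Steps 1 and 2 the constants $C$, $C_1$, $\theta$ do not depend
on $\beta$, $T$, $f$.

Adding a constant to $f$ changes none of the seminorms below. With
$V(x)=1+\eps|x|$, subtract from $f$ the constant $\inf_x(f+[f]_0V)(x)$. We may
then assume $|f|\le[f]_0V$.

Fix $x,y,u$ and apply Lemma \ref{L:coupling}. Since $S^\beta_Tf$ does not depend
on the setting,
\begin{gather*}
S^\beta_Tf(y)-J^{\beta,T}(x,u;f)\le I_1+e^{-\beta T}I_2,\\
I_1=\E\int_0^Te^{-\beta t}\big(\rho\,\ell(Y_t,u_t)-\ell(X_t,u_t)\big)dt,\qquad
I_2=\E\big[\rho f(Y_T)-f(X_T)\big].
\end{gather*}
We bound $I_1$ and $I_2$ by nonnegative quantities independent of $u$. Optimizing
over $u$ and exchanging $x$ and $y$ then bounds $|S^\beta_Tf(y)-S^\beta_Tf(x)|$.

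\medskip\noindent{\bf Step 1.} Let $d=|x-y|\le1$. Then $\|\rho-1\|_2\le Cd$, so
\begin{equation}\label{I1}
I_1\le\frac{L_\ell}{\mu}\,d+CM_\ell\,d\int_0^Te^{-\beta t}dt .
\end{equation}
By Proposition \ref{P:state}(i), used under $\rho\P$ and under $\P$,
\begin{align*}
I_2&=\E\big[\rho\,(f(Y_T)-f(X_T))\big]+\E\big[(\rho-1)f(X_T)\big]\\
&\le[f]_1e^{-\mu T}d\;\E\big[\rho(1+|Y_T|)\big]+Cd\,[f]_0\|V(X_T)\|_2
\le C\big(e^{-\mu T}[f]_1+[f]_0\big)(1+|x|)\,d .
\end{align*}
As $1+|x|$ and $1+|y|$ differ by a factor of at most $2$, we get
\begin{equation}\label{ineq1}
[S^\beta_Tf]_1\le C_1\big(1+T+[f]_0+e^{-\mu T}[f]_1\big).
\end{equation}

\medskip\noindent{\bf Step 2.} Let $x,y$ be arbitrary and put $\sigma=|x|+|y|$.
We have $I_1\le2M_\ell T$ and
\[
\E[\rho|Y_T|]+\E|X_T|\le\sigma/2+2\kappa .
\]
If $\sigma\ge r_0$, then $2\kappa\le\sigma/4$, and so
\[
I_2\le[f]_0\big(2+\tfrac34\eps\sigma\big)\le\theta_1[f]_0(2+\eps\sigma),\qquad
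\theta_1:=\frac{2+\frac34\eps r_0}{2+\eps r_0}<1 .
\]
If $\sigma<r_0$, write
\[
I_2=\E\big[(\rho\wedge1)(f(Y_T)-f(X_T))\big]
+\E\big[(\rho-1)^+f(Y_T)\big]-\E\big[(1-\rho)^+f(X_T)\big].
\]
Since $|Y_T-X_T|\le r_0e^{-\mu T}\le1$, the first term is at most
$r_0(1+r_0+\kappa)e^{-\mu T}[f]_1$. Next,
$\E(\rho-1)^+=\E(1-\rho)^+=1-\E(\rho\wedge1)\le1-\alpha$. Hence the other two
terms together are at most
\[
[f]_0\big(2-2\alpha+\eps\sigma/2+2\eps\kappa\big)
=[f]_0\big(2-\alpha+\eps\sigma/2\big)\le(1-\alpha/2)[f]_0(2+\eps\sigma).
\]
With $\theta=\max(\theta_1,1-\alpha/2)<1$, and after enlarging $C_1$,
\begin{equation}\label{ineq0}
[S^\beta_Tf]_0\le M_\ell T+\theta[f]_0+C_1e^{-\mu T}[f]_1 .
\end{equation}

\medskip\noindent{\bf Conclusion.} Put $\eta=(1-\theta)/(2C_1)$,
$\theta'=(1+\theta)/2$ and $N(f)=[f]_0+\eta[f]_1$. Fix $T$ so large that also
$(1+\eta)C_1e^{-\mu T}\le\theta'\eta$. By \eqref{ineq1} and \eqref{ineq0},
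$N(S^\beta_Tf)\le C_T+\theta'N(f)$. Iterating,
\[
N(S^\beta_{nT}f)\le N(f)+\frac{C_T}{1-\theta'}\qquad\text{for all }n\ge0,\ \beta\ge0 .
\]
Taking $f=0$ and letting $n\to\infty$ proves the first claim. For the second,
take $\beta=0$ and $f=S_r\phi$ with $0\le r\le T$. These functions are uniformly
Lipschitz by \eqref{gronwall}, so $N$ is bounded on them. Finally, \eqref{I1}
with $f=0$ and $T\to\infty$ gives
$|v^\beta(x)-v^\beta(y)|\le C(1+1/\beta)|x-y|$ for $|x-y|\le1$, and hence for all
$x,y$.
\end{proof}

\section{The vanishing discount limit and the ergodic BSDE}\label{S:discount}

\subsection{Convergence of the discounted value functions}

\begin{Definition}
Let $\lambda\in\R$. A function $w\in\Cc$ is a \emph{corrector} if
$S_tw=w+\lambda t$ for all $t\ge0$. It is a \emph{subcorrector} if
$S_tw\ge w+\lambda t$ for all $t\ge0$.
\end{Definition}

\begin{Lemma}\label{L:corrector}
There is exactly one $\lambda$ for which a corrector exists, and
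$\beta v^\beta(x)\to\lambda$ as $\beta\to0$ for every $x$. Every sequence
$\beta_n\to0$ has a subsequence along which $v^{\beta_n}-v^{\beta_n}(0)$
converges in $\Bc$ to a corrector. For every corrector $w$ and every $\phi\in\Cc$
there is $C$ such that
\begin{equation}\label{bounded}
|S_t\phi(x)-\lambda t-w(x)|\le C(1+e^{-\mu t}|x|),\qquad t\ge0,\ x\in H .
\end{equation}
\end{Lemma}

\begin{proof}
By Proposition \ref{P:uniform}, the functions $f_n=v^{\beta_n}-v^{\beta_n}(0)$
are bounded in $\Cc$ and equicontinuous at each point. Along a subsequence,
$f_n\cto w$ and $\beta_nv^{\beta_n}(0)\to\lambda$. By \eqref{dppdisc},
\[
f_n=S^{\beta_n}_tf_n-(1-e^{-\beta_nt})\,v^{\beta_n}(0).
\]
For $t>0$ we have $\|S^{\beta_n}_tf_n-S^{\beta_n}_tw\|\to0$ by \eqref{equicont}.
Also $\|S^{\beta_n}_tw-S_tw\|\le C_t\beta_n$ by Proposition \ref{P:state}(i).
Thus $f_n\to S_tw-\lambda t$ in $\Bc$, and $w$ is a corrector.

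For any corrector $w$, \eqref{bounded} follows from \eqref{compare} and
Proposition \ref{P:state}(i). It shows that $\lambda=\lim_tS_t\phi(x)/t$, so
$\lambda$ is unique. Hence $\beta v^\beta(0)\to\lambda$ along the whole family,
and $\beta(v^\beta(x)-v^\beta(0))\to0$.
\end{proof}

From now on $\lambda$ denotes this constant. Correctors are not unique up to
constants in general. For example, let $H=U=\R$, $X'=-X+\sin u$ and
$\ell=\min(1,|x^2-1/4|)$. The minimal costs of reaching $1/2$ and $-1/2$ are two
correctors whose difference is not constant. We now determine which corrector is
selected by the discount.

If $g\colon H\to\R$ is bounded and Lipschitz, then $\ell+g$ satisfies (A.6). Let
$\lambda[g]$ be the corresponding ergodic constant, so that $\lambda[0]=\lambda$.

\begin{Definition}
We denote by $\Mc$ the set of probability measures $m$ on $H$ with finite first
moment such that
\[
\lambda[g]\le\lambda+\int_Hg\,dm\qquad\text{for all bounded Lipschitz }g .
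\]
We denote by $\Wc$ the set of subcorrectors $w$ such that $\int_Hw\,dm\le0$ for
all $m\in\Mc$.
\end{Definition}

\begin{Theorem}\label{T:discount}
Assume {\rm(A.1)--(A.6)}. Then $\Mc$ is not empty and $\Wc$ has a largest element
$\hat v$. This function is a corrector, it satisfies
$|\hat v(x)-\hat v(y)|\le C(1+|x|+|y|)|x-y|$, and
\[
\lim_{\beta\to0}\Big\|v^\beta-\frac\lambda\beta-\hat v\Big\|=0 .
\]
In particular $v^\beta-v^\beta(0)\to\hat v-\hat v(0)$ along the whole family.
\end{Theorem}

\begin{proof}
Put $w^\beta=v^\beta-\lambda/\beta$.

\medskip\noindent{\bf Step 1.} We show that $\int w^\beta dm\le0$ for all
$m\in\Mc$ and $\beta>0$. For any $x$ and $u$, by \eqref{submart} and
\eqref{dppdisc}, the continuous function
\[
\nu(t)=\E\Big[e^{-\beta t}v^\beta(X_t^{x,u})
+\int_0^te^{-\beta s}\ell(X^{x,u}_s,u_s)\,ds\Big]
\]
is nondecreasing. Integration by parts gives
\[
0\le\int_0^Te^{\beta t}d\nu(t)=\E v^\beta(X^{x,u}_T)-v^\beta(x)
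+\E\int_0^T\big(\ell(X^{x,u}_t,u_t)-\beta v^\beta(X^{x,u}_t)\big)dt .
\]
The last expectation is therefore at least $-2M_\ell/\beta$, for all $T$ and $u$.
The function $g=-\beta v^\beta$ is bounded, and it is Lipschitz by Proposition
\ref{P:uniform}. Applying \eqref{bounded} to the cost $\ell+g$ gives
$\lambda[g]\ge0$. Hence $0\le\lambda-\beta\int v^\beta dm$, which is the claim.

\medskip\noindent{\bf Step 2.} We show that for every $x$ and every sequence
$\beta_n\to0$ there are a subsequence and $m\in\Mc$ such that
\begin{equation}\label{lower}
\liminf_nw^{\beta_n}(x)\ge w(x)-\int w\,dm\qquad\text{for every subcorrector }w .
\end{equation}
Choose $u^n$ with $J^{\beta_n}(x,u^n)\le v^{\beta_n}(x)+\beta_n$, and set
\[
m_n=\beta_n\int_0^\infty e^{-\beta_nt}\,\mathrm{Law}(X^{x,u^n}_t)\,dt .
\]
The times $t\le1$ contribute mass at most $\beta_n$. So, by Proposition
\ref{P:state}, the sequence $(m_n)$ is tight and has bounded second moments.
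Along a subsequence there is a probability measure $m$ with
$\int f\,dm_n\to\int f\,dm$ for all $f\in\Cc$. Let $g$ be bounded and Lipschitz,
and let $v^\beta_g$ be the discounted value function for $\ell+g$. Then
\[
\beta_nv_g^{\beta_n}(x)\le\beta_nJ^{\beta_n}(x,u^n)+\int g\,dm_n .
\]
By Lemma \ref{L:corrector}, in the limit $\lambda[g]\le\lambda+\int g\,dm$. Thus
$m\in\Mc$.

If $w$ is a subcorrector, then $w(x)\le J^{0,t}(x,u^n;w)-\lambda t$ for all $t$.
Integrating against $\beta_ne^{-\beta_nt}dt$, we find
\[
w(x)\le J^{\beta_n}(x,u^n)-\frac\lambda{\beta_n}+\int w\,dm_n
\le w^{\beta_n}(x)+\beta_n+\int w\,dm_n .
\]
This proves \eqref{lower}.

\medskip\noindent{\bf Conclusion.} Let $\beta_n\to0$. Along a subsequence,
$w^{\beta_n}-w^{\beta_n}(0)$ converges in $\Bc$ to a corrector, and
$w^{\beta_n}(0)$ is bounded below by \eqref{lower}. It is bounded above because,
by Step 1 and Proposition \ref{P:uniform}, for a fixed $m\in\Mc$,
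\[
w^{\beta}(0)\le-\int\big(w^\beta-w^\beta(0)\big)dm\le C\int(1+|x|)\,m(dx).
\]
So a further subsequence of $w^{\beta_n}$ is bounded in $\Cc$ and converges in
$\Bc$ to a corrector $w^*$. Step 1 and dominated convergence give $w^*\in\Wc$.
Apply Step 2 to this subsequence at an arbitrary point $x$. We get
$w^*(x)\ge w(x)$ for every $w\in\Wc$. Thus $w^*$ is the largest element of $\Wc$.
It does not depend on the sequence, so the whole family converges. The Lipschitz
bound follows from $[\hat v]_1<\infty$ by subdividing the segment from $x$ to
$y$.
\end{proof}

\subsection{The constrained ergodic BSDE}

We use the randomized framework of \cite{CGT}. Let $W^1$ and $W^2$ be independent
cylindrical Wiener processes on $\Xi$ and $U$, and let $(\Fc_t)$ be their
augmented filtration. Let $R\colon U\to U$ be an injective trace class operator
with dense range. For $(x,a)\in H\times U$ put $\I_t=a+RW^2_t$, and let $\X$
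solve \eqref{state} with noise $W^1$ and control $\I$. The constrained ergodic
BSDE is
\begin{equation}\label{EBSDE}
Y_t=Y_T+\int_t^T\big(\ell(\X_s,\I_s)-\lambda\big)ds-(K_T-K_t)-\int_t^TZ_s\,dW^1_s .
\end{equation}
A solution on $[0,T]$ is a predictable triple $(Y,Z,K)$ satisfying \eqref{EBSDE}
for $t\le T$. We require $Y$ and $K$ to be continuous, $K$ to be nondecreasing
with $K_0=0$, and $\E[\sup_t|Y_t|^2+\int_0^T|Z_t|^2dt+K_T^2]<\infty$.

\begin{Theorem}\label{T:BSDE}
Assume {\rm(A.1)--(A.6)}. Let $w$ be a corrector, for instance $w=\hat v$, and
put $Y_t=w(\X_t)$. There are $Z$ and $K$ such that $(Y,Z,K)$ solves \eqref{EBSDE}
on every interval $[0,T]$. This solution is maximal: if $(Y',Z',K')$ is a
solution on $[0,T]$ with $Y'_T=w(\X_T)$, then $Y'\le Y$ on $[0,T]$.
\end{Theorem}

\begin{proof}
\emph{Existence.} By \eqref{submart}, $N_t=Y_t+\int_0^t(\ell(\X_s,\I_s)-\lambda)ds$
is a continuous submartingale, and $\sup_{t\le T}|N_t|\in L^2$ for all $T$. The
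Doob--Meyer decomposition and martingale representation give
\[
N_t=N_0+K_t+\int_0^tZ_s\,dW^1_s+\int_0^t\Gamma_s\,dW^2_s ,
\]
where $K$ is continuous and nondecreasing and all terms are square integrable.
It remains to show that $\Gamma=0$.

For $b\in U$, let $\P^b$ have density
$\exp(\langle b,W^2_T\rangle-T|b|^2/2)$ with respect to $\P$. Under $\P^b$, $W^1$
is still an $(\Fc_t)$-Wiener process. So \eqref{submart} shows that $N$ is also a
$\P^b$-submartingale. Its finite variation part on $[0,T]$ is
$K+\int_0^\cdot\Gamma_sb\,ds$, which is therefore nondecreasing. Let $\dot K$ be
the density of the absolutely continuous part of $K$. Then
$\dot K+\Gamma b\ge0$ holds $\P\otimes dt$-a.e., simultaneously for all $b$ in a
countable dense subset of $U$. This forces $\Gamma=0$.

\emph{Maximality.} We claim that for $f\in\Cc$ and $0\le s<s+h\le T$,
\begin{equation}\label{onestep}
Y'_{s+h}\le f(\X_{s+h})\quad\Longrightarrow\quad Y'_s\le Q^0_hf(\X_s)-\lambda h .
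\end{equation}
The process $W^1$ is a Wiener process for the filtration
$\Fc_t\vee\sigma(W^2)$, so $\int Z'dW^1$ is a martingale for it. Condition the
equation for $Y'$ between $s$ and $s+h$ on $\Fc_s\vee\sigma(W^2)$. Since $K'$ is
nondecreasing, we get
\[
Y'_s\le j(\X_s,\I_s+B)-\lambda h,\qquad B_r:=R(W^2_{s+r}-W^2_s),
\]
where $j(y,\zeta):=J^{0,h}(y,\zeta;f)$ for a deterministic control $\zeta$.

The path $B$ is independent of $(Y'_s,\X_s,\I_s)$. As $R$ has dense range, the
support of its Gaussian law consists of all $\zeta\in C([0,h];U)$ with
$\zeta_0=0$. By the proof of Proposition \ref{P:dpp}, $j(y,\cdot)$ is continuous
under convergence in measure. Fubini's theorem then shows that, almost surely,
$Y'_s\le j(\X_s,\I_s+\zeta)-\lambda h$ for all such $\zeta$. Every constant
control is a limit in measure of paths $\I_s+\zeta$, and \eqref{onestep} follows.

Iterating \eqref{onestep} gives $Y'_t\le S^{0,n}_{T-t}w(\X_t)-\lambda(T-t)$. By
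Proposition \ref{P:dpp}(i), the right side tends to $w(\X_t)$ as $n\to\infty$.
\end{proof}

\section{The large horizon limit and the ergodic control problem}\label{S:horizon}

Put $\hat S_tf:=S_tf-\lambda t$. This is a semigroup whose fixed points are the
correctors, and it satisfies \eqref{equicont}. Recall Bochner's definition: a
bounded continuous map $p\colon\R\to\Bc$ is \emph{almost periodic} if its
translates form a relatively compact set for uniform convergence on $\R$.

\begin{Theorem}\label{T:ap}
Assume {\rm(A.1)--(A.6)} and let $\phi\in\Cc$. There is an almost periodic map
$p\colon\R\to\Bc$ such that
\[
\lim_{T\to\infty}\|v^T-\lambda T-p(T)\|=0 .
\]
The functions $p(t)$ are equicontinuous at each point,
$\sup_{t,x}|p(t)(x)-\hat v(x)|<\infty$, and $\hat S_sp(t)=p(t+s)$ for all
$t\in\R$, $s\ge0$.
\end{Theorem}

\begin{proof}
Let $\Phi(t)=\hat S_t\phi$. The family $\{\Phi(t)\}_{t\ge1}$ is bounded in $\Cc$
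by \eqref{bounded}. It is also equicontinuous at each point. For Lipschitz $\phi$
this is Proposition \ref{P:uniform}, and the general case follows by Lipschitz
approximation and \eqref{equicont}. The set $\Kc$ of $c$-limits of sequences from
this family has the same two properties. By \eqref{equicont}:
\begin{itemize}
\item[$(*)$] every sequence $f_n$ in $\Kc$ has a subsequence along which
$\hat S_{1+t}f_n$ converges in $\Bc$, uniformly in $t\ge0$.
\end{itemize}
Since $\Phi(t_n+t)=\hat S_{1+t}\Phi(t_n-1)$, every sequence $t_n\to\infty$ has a
subsequence along which $\Phi(t_n+\cdot)$ converges uniformly on $[0,\infty)$.
Fix a sequence $t_n$ with this property, so sparse that
$s_n:=t_{n+1}-t_n\to\infty$. Then
\[
\delta_n:=\sup_{t\ge t_n}\|\Phi(t+s_n)-\Phi(t)\|\to0 .
\]
By a diagonal argument, along a subsequence of indices $n$, $\Phi(s_n+\cdot)$
converges uniformly on every half-line $[-j,\infty)$ to a map
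$p\colon\R\to\Kc$. We have $\hat S_sp(t)=p(t+s)$ by \eqref{equicont}, and
$|p(t)-\hat v|\le C$ by \eqref{bounded}. For $t\ge t_n$,
\[
\|\Phi(t)-p(t)\|\le\delta_n+\sup_{r\ge0}\|\Phi(s_n+r)-p(r)\| .
\]
Hence $\|\Phi(t)-p(t)\|\to0$ as $t\to\infty$.

It follows that $p(t+s_n)\to p(t)$ for every $t\in\R$. Consequently, for all
$\tau,\tau'\in\R$, a supremum over $\R$ can be computed on a half-line:
\[
\sup_{t\in\R}\|p(t+\tau)-p(t+\tau')\|
=\sup_{t\ge0}\|\hat S_{1+t}p(\tau-1)-\hat S_{1+t}p(\tau'-1)\| .
\]
By $(*)$, the translates of $p$ are relatively compact. Finally, let $\tau'=0$
and $\tau\downarrow0$. By Proposition \ref{P:state}(ii),
$p(\tau-1)=\hat S_\tau p(-1)\to p(-1)$ pointwise, and hence in the $c$-sense. The
last identity and \eqref{equicont} show that $p$ is uniformly continuous.
\end{proof}

The oscillations disappear if there is a point at which the noise can
approximately hold the system at rest, whatever the control does. The next
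assumption is used only where it is mentioned.
\begin{itemize}
\item[\bf(A.7)] There is $x_0\in\Dc(A)$ such that
$Ax_0+F(x_0,a)\in\overline{G\Xi}$ for all $a\in U$.
\end{itemize}

\begin{Remark}\label{R:structure}
Assumption (A.7) holds if $F(x,a)-F(x,a')\in\overline{G\Xi}$ for all $x,a,a'$. In
particular, it holds under the structure condition, and it holds whenever $G$ has
dense range. To see this, fix $a'$. By Lemma \ref{L:energy}, the semiflow of
$x'=Ax+F(x,a')-kGG^*x$ consists of strict contractions, so it has a fixed point
$x_0$. A constant mild solution lies in $\Dc(A)$ and solves the stationary
equation. Thus $Ax_0+F(x_0,a)=kGG^*x_0+F(x_0,a)-F(x_0,a')\in\overline{G\Xi}$.
\end{Remark}

\begin{Lemma}\label{L:access}
Assume {\rm(A.1)--(A.5)} and {\rm(A.7)}. For every $r\in(0,1)$ there are $T>0$
and $\alpha_r\in(0,1)$ such that
\[
\P\big(|X^{x,u}_{s+T}-x_0|<r\big)\ge\alpha_r
\]
for all $u\in\Uc$, $x\in H$ and $s\ge0$ with $e^{-\mu s}|x|\le1$.
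\end{Lemma}

\begin{proof}
Put $r_1=2(1+\kappa+|x_0|)$ and $L'=L_F+k|G|^2$. Choose $T$ and $\eta>0$ with
\[
r_1e^{-\mu T}<r/2,\qquad2\eta\big(1+L'/(2\mu)\big)=r/2 .
\]
The function $b(a)=Ax_0+F(x_0,a)$ is bounded and takes values in
$\overline{G\Xi}$. For $\delta>0$ write
\[
b=Gh+N_\delta b,\qquad h:=G^*(\delta+GG^*)^{-1}b,\qquad
N_\delta:=\delta(\delta+GG^*)^{-1}.
\]
Let $\Pi$ be the orthogonal projection onto $\overline{G\Xi}=(\ker G^*)^\perp$.
By the spectral theorem, the self-adjoint contractions $N_\delta\Pi$ tend
strongly to $0$ as $\delta\to0$. Since $e^{tA^*}$ is compact,
$|e^{tA}N_\delta\Pi|=|N_\delta\Pi e^{tA^*}|\to0$ for each $t>0$. By dominated
convergence we can fix $\delta$ such that
\begin{equation}\label{small}
\sup_a|b(a)|\int_0^T|e^{tA}N_\delta\Pi|\,dt\le\eta .
\end{equation}

For $t\in[0,T]$ put $\xi_t=X^{x,u}_{s+t}-x_0$, $a_t=u_{s+t}$ and
$B_t=W_{s+t}-W_s$. Define
\[
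\psi_t=h(a_t)+kG^*\xi_t\,1_{\{|\xi_t|\le r_1+1\}},\qquad
\tilde B=B+\int_0^\cdot\psi_t\,dt .
\]
We have $|\psi|\le M$ for a constant $M$ independent of $x,u,s$. Girsanov's
theorem gives a probability $\Q=\rho\P$, equal to $\P$ on $\Fc_s$, under which
$\tilde B$ is a Wiener process independent of $\Fc_s$. Moreover
$\E\rho^2\le e^{M^2T}$.

Let $\tilde B^A_t=\int_0^te^{(t-\sigma)A}G\,d\tilde B_\sigma$. Under $\Q$ this is
a centered Gaussian element of $C([0,T];H)$ with a fixed law. Hence
$\alpha':=\Q(\sup_{t\le T}|\tilde B^A_t|\le\eta)$ is positive and independent of
$x,u,s$. By Proposition \ref{P:state}(i) and Markov's inequality,
$\P(|\xi_0|\le r_1)\ge1/2$. The event
\[
\mathcal E=\Big\{|\xi_0|\le r_1,\ \sup_{t\le T}|\tilde B^A_t|\le\eta\Big\}
\]
thus has $\Q(\mathcal E)\ge\alpha'/2$. By the Cauchy--Schwarz inequality,
$\P(\mathcal E)\ge\alpha_r:=(\alpha'/2)^2e^{-M^2T}$.

It remains to check that $|\xi_T|<r$ on $\mathcal E$. By \eqref{small}, on this
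event the path
\[
\Theta_t=\int_0^te^{(t-\sigma)A}N_\delta b(a_\sigma)\,d\sigma+\tilde B^A_t
\]
satisfies $|\Theta|\le2\eta$. Until $|\xi|$ reaches $r_1+1$, the path
$y=\xi-\Theta$ is a mild solution of
\[
y'=Ay+F(x_0+y,a)-F(x_0,a)-kGG^*y+g,
\]
where $g=F(x_0+y+\Theta,a)-F(x_0+y,a)-kGG^*\Theta$, so that $|g|\le2\eta L'$. Up
to that time, Lemma \ref{L:energy} gives
\[
|\xi_t|\le e^{-\mu t}r_1+\frac{2\eta L'}{2\mu}+2\eta=e^{-\mu t}r_1+\frac r2 .
\]
So $|\xi|$ does not reach $r_1+1$ on $[0,T]$, and $|\xi_T|<r$.
\end{proof}

\begin{Theorem}\label{T:conv}
Assume {\rm(A.1)--(A.7)}. For every $\phi\in\Cc$ there is $c_\phi\in\R$ such that
\[
\lim_{T\to\infty}\|v^T-\lambda T-\hat v-c_\phi\|=0 .
\]
Every corrector differs from $\hat v$ by a constant.
\end{Theorem}

\begin{proof}
Let $p$ be given by Theorem \ref{T:ap} and put $q(t)=p(t)-\hat v$. Set
\[
D=\sup_{t\in\R}\big(\sup_Hq(t)-\inf_Hq(t)\big),\qquad
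\omega(r)=\sup_{t\in\R}\ \sup_{|x-x_0|<r}|q(t)(x)-q(t)(x_0)| .
\]
By that theorem, $D<\infty$ and $\omega(r)\to0$ as $r\to0$.

Fix $r\in(0,1)$, $t\in\R$ and $x,y\in H$. By Lemma \ref{L:access} there is $s$
such that, for every $u$, each of $X^{x,u}_s$ and $X^{y,u}_s$ lies in the ball of
center $x_0$ and radius $r$ with probability at least $\alpha_r$. Let
$f=q(t-s)$. Since $q(t)=S_sp(t-s)-S_s\hat v$, inequality \eqref{compare} gives
\begin{align*}
q(t)(x)&\le\sup_u\E f(X^{x,u}_s)\le(1-\alpha_r)\sup f+\alpha_r\big(f(x_0)+\omega(r)\big),\\
q(t)(y)&\ge\inf_u\E f(X^{y,u}_s)\ge(1-\alpha_r)\inf f+\alpha_r\big(f(x_0)-\omega(r)\big).
\end{align*}
Subtract, and take the supremum over $x,y,t$. We obtain
$D\le(1-\alpha_r)D+2\alpha_r\omega(r)$, that is, $D\le2\omega(r)$. Hence $D=0$.

Thus $p(t)=\hat v+c(t)$ with $c(t)\in\R$. The identity $p(t+s)=\hat S_sp(t)$
shows that $c$ is constant. The last assertion follows by taking $\phi$ to be a
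corrector.
\end{proof}

We turn to the ergodic control problem, for which (A.7) is not needed.

\begin{Proposition}\label{P:erg}
Assume {\rm(A.1)--(A.6)}. There is $C$ with the following property. In any
setting and for any $x\in H$, there is $\hat u\in\Uc$ such that for all $T\ge0$
and $u\in\Uc$,
\[
\E\int_0^T\ell(X^{x,\hat u}_t,\hat u_t)\,dt-C(1+|x|)\le\lambda T\le
\E\int_0^T\ell(X^{x,u}_t,u_t)\,dt+C(1+|x|).
\]
In particular, $\lambda$ is the minimum of the ergodic cost, whether this cost is
defined by the lower or by the upper limit of the expected time averages.
\end{Proposition}

\begin{proof}
By \eqref{submart}, the function $\nu_u(t)=J^{0,t}(x,u;\hat v)-\lambda t$ is
nondecreasing, and $\nu_u(0)=\hat v(x)$. Using Proposition \ref{P:dpp}(ii),
construct $\hat u$ successively on the intervals $[j,j+1)$, $j\ge0$, so that
$\nu_{\hat u}(j+1)\le\nu_{\hat u}(j)+2^{-j}$. Then
$\nu_{\hat u}(T)\le\hat v(x)+2$ and $\nu_u(T)\ge\hat v(x)$ for all $T$. Finally,
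$|\hat v(x)|+\E|\hat v(X^{x,u}_T)|\le C(1+|x|)$ by Proposition \ref{P:state}(i).
\end{proof}

\begin{Example}
Consider on $(0,1)$, with Dirichlet conditions and space-time white noise,
\[
\partial_tX=\partial_\xi^2X+f\big(\xi,X(t,\xi),u(t,\xi)\big)+\sigma(\xi)\dot W(t,\xi).
\]
Take $H=U=\Xi=L^2(0,1)$, let $\sigma$ be bounded and measurable, and let $\ell$
satisfy (A.6). Suppose that $f(\xi,x,a)$ is continuous and $L$-Lipschitz in $x$,
that $f(\xi,0,a)$ is bounded, and that $xf(\xi,x,a)\le cx^2+C$ with $c<\pi^2$.
Then (A.1)--(A.4) hold, with $\gamma=1/4$. The corresponding example in
\cite{CGT} requires $\partial_xf$ to be negative.

Choose $n$ with $n^2\pi^2>L$. Suppose $\sigma\ne0$ a.e.\ in arbitrarily small
neighborhoods of the points $j/n$, $0<j<n$. The elements of
$H^1_0(0,1)\cap\ker G^*$ vanish at these points, so $\Lambda_G\ge n^2\pi^2$ by
Poincar\'e's inequality on each subinterval. By Remark \ref{R:spectral}, (A.5)
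holds. So Theorems \ref{T:discount}, \ref{T:BSDE}, \ref{T:ap} and Proposition
\ref{P:erg} apply, wherever the control acts. If $f$ does not depend on $a$ on
the set $\{\sigma=0\}$, then Theorem \ref{T:conv} applies too, by Remark
\ref{R:structure}. In particular, if $\sigma\ne0$ a.e., all our results hold for
every $L$, although $G$ need not have a bounded inverse.
\end{Example}

\begin{Example}
The condition $L<\Lambda_G$ of Remark \ref{R:spectral} cannot be relaxed to
$L\le\Lambda_G$. Let $A$ be the Dirichlet Laplacian on $(0,1)$, with normalized
eigenfunctions $e_j$. Let $G$ be the orthogonal projection onto the span of
$e_1,\dots,e_N$. Then $\Lambda_G=(N+1)^2\pi^2$, so (A.5) holds for every drift
with Lipschitz constant below this number. Now let
$\chi(r)=\max(-1,\min(r,1))$ and
\[
\ell(x)=\chi(\langle x,e_{N+1}\rangle),\qquad F(x)=\Lambda_G\,\ell(x)\,e_{N+1},
\qquad\phi=0 .
\]
All of (A.1)--(A.6) except (A.5) hold, and $L=\Lambda_G$. If
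$|\langle x,e_{N+1}\rangle|\le1$, this coordinate of the state stays constant.
Thus $v^T(x)/T=\langle x,e_{N+1}\rangle$ depends on $x$, and there is no ergodic
constant.
\end{Example}

\begin{Example}\label{E:quasi}
Theorem \ref{T:conv} fails without (A.7), and ``almost periodic'' cannot be
replaced by ``periodic'' in Theorem \ref{T:ap}. Let $H=\mathbb C^2$, viewed as a
real space, and let $U=\R^2$, $A=0$, $G=0$. Put $\omega_1=1$, $\omega_2=\sqrt2$,
$r_j=|1+i\omega_j|$, and
\begin{gather*}
F_j(x,a)=-x_j+r_je^{ia_j},\qquad b_j(x,a)=r_je^{ia_j}-(1+i\omega_j)x_j,\\
\ell=\sum_{j=1}^2\min\big(|b_j|,2r_j^2\big),\qquad\phi(x)=\mathrm{Re}(x_1+x_2).
\end{gather*}
These data satisfy all the hypotheses of \cite{CGT}. Start from $x=(1,1)$. For
any control, $|X_j(t)|\le r_j$, so $|b_j|\le2r_j^2$ along the trajectory. Since
$(e^{-i\omega_jt}X_j)'=e^{-i\omega_jt}b_j$, we have
\[
\mathrm{Re}\,X_j(T)+\int_0^T|b_j|\,dt\ge\cos\omega_jT .
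\]
Equality holds for the control with $r_je^{iu_j(t)}=(1+i\omega_j)e^{i\omega_jt}$.
Therefore $\lambda=0$ and
\[
v^T(1,1)=\cos T+\cos(\sqrt2\,T),
\]
which is not asymptotically periodic. One can add an independent stochastic heat
equation that does not enter the cost. This gives an infinite dimensional example
in which the range of $G$ is closed and has codimension four.
\end{Example}

\end{document}
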